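# Exact Minimax Optimality of Sparse-Penalized Deep Neural Networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ohn and Kim showed that a deep neural network (DNN) trained with the clipped $L_1$ penalty adapts to many function classes, with a risk bound that exceeds the minimax rate by a factor $\log^6 n$. Rates without logarithmic loss have since been proved for other network estimators, for Hölder functions of known smoothness and for the ReLU or purpose-built activation functions. We prove that the clipped $L_1$ estimator itself has no logarithmic loss when the penalty level is of order $L\log n/n$, where $L$ is the depth. One choice of tuning parameters gives the exact minimax rate for Hölder, composition structured, piecewise smooth, Besov and mixed smooth Besov functions, and adapts to the intrinsic dimension of the input. This holds for every Lipschitz activation function that is piecewise linear or locally quadratic, including the sigmoid, tanh and GELU. We also show that the order $L\log n/n$ is sharp from both sides.

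## 1 Introduction

Deep neural networks with few nonzero parameters are nearly minimax optimal in many regression problems (Schmidt-Hieber, 2020; Suzuki, 2019; Imaizumi and Fukumizu, 2019). Since the right number of parameters is unknown, Ohn and Kim (2022) replaced the sparsity constraint by the clipped $L_1$ penalty. They proved an oracle inequality with leading constant 2 at the penalty level $\lambda_n\asymp\log^5n/n$, and deduced adaptive rates such as $n^{-2\alpha/(2\alpha+d)}\log^6n$. Kurisu, Fukami and Koike (2022) extended the method to time series and lowered the level to slightly more than $\log^4n/n$.

For prescribed architectures, the logarithmic loss has recently been removed. The closest result is that of Nagler (2026): least squares over ReLU networks attains $n^{-2\alpha/(2\alpha+d)}$ on Hölder balls when the network size is chosen according to $\alpha$. To our knowledge, three questions remained open. Can the sparse-penalized estimator attain exact rates? Can DNN estimators do so with the usual smooth activation functions, or for spatially inhomogeneous functions? What is the correct penalty level?

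This paper answers these questions.

1. We prove an oracle inequality with leading constant $1+\eta$ at the level $\lambda_n\asymp L_n\log n/n$, for sub-exponential errors (Theorem 1).
2. We show that the estimator then pays only $O(1/n)$ for each bit in a suitable description of the regression function (Theorem 2). This gives exact adaptive rates for all the types of function classes considered by Ohn and Kim, with both of their types of activation functions (Theorem 3). It also removes the lower bound on the smoothness that they needed for compositions with locally quadratic activations.
3. Among levels $\lambda_n=n^{-1+o(1)}$, only the order $L_n\log n/n$ can give the minimax rate (Theorem 5). With $L_n\asymp\log n$ and the original level $\log^5n/n$, the worst-case risk on a Hölder ball has the exact order $(\log^3n/n)^{2\alpha/(2\alpha+d)}$.

### 1.1 Notation

We write $z_+=z\vee0$ and $\langle z\rangle=\operatorname{dist}(z,\mathbb Z)$, and $\Phi^{\circ k}$ for the $k$th iterate of a map $\Phi$. The norms $\|f\|_\infty$ and $\|f\|_{2,P_X}$ are taken over $[0,1]^d$, and $P_n$ is the empirical distribution. The constants $c$, $C$ and those implicit in $O$, $\lesssim$ and $\asymp$ depend only on fixed parameters. All statements are for $n\ge n_0$, where $n_0$ is uniform over the class of distributions under discussion.

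### 1.2 Deep neural networks

A DNN of depth $L$ is a function $f=A_{L+1}\circ\rho\circ A_L\circ\cdots\circ\rho\circ A_1$ from $[0,1]^d$ to $\mathbb R$, where the $A_l$ are affine and $\rho$ acts coordinatewise. The vector $\theta(f)$ lists its weights and biases. The class $\mathcal F_\rho(L,N,B,F)$ consists of the DNNs with depth at most $L$, at most $N$ neurons per hidden layer, $\|\theta(f)\|_\infty\le B$ and $\|f\|_\infty\le F$.

We assume throughout that $\rho$ is Lipschitz on $\mathbb R$ and is of one of two types.

- *Piecewise linear:* it is affine between finitely many break points and has at least one.
- *Locally quadratic:* it is $C^3$ near some point $t$ with $\rho'(t)\rho''(t)\ne0$.

### 1.3 Existing convergence rates and their logarithmic factors

A DNN with polynomially bounded width and weights is determined, up to error $1/n$, by $O(L\log n)$ bits per nonzero parameter. A Hölder function is determined, up to error $\varepsilon$, by $O(\varepsilon^{-d/\alpha})$ bits. The classical constructions use at least $\varepsilon^{-d/\alpha}$ parameters, so the penalty charges for many bits that are never used.

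Bit extraction puts these bits to use (Bartlett, Maiorov and Meir, 1998; Yarotsky, 2018; Shen, Yang and Zhang, 2022). It gave exact regression rates for univariate Lipschitz functions (Ou and Bölcskei, 2024) and then for all Hölder balls (Nagler, 2026), in both cases with the ReLU. Li, Shen, Yang and Zhang (2026) obtained exact rates for $\alpha\le1$ with specially designed activations, and Liu, Boukai and Shang (2022) did so for a spline-based ReLU estimator. Model selection could make these results adaptive, but it would not extend them to other activations or classes. The bounds for smooth activations (Liu, Wang, Wu and Zhang, 2026) and for Besov-type classes (Suzuki, 2019; Yang and Fan, 2026) retain logarithmic losses.

There are two obstacles.

- A smooth activation copies a number only approximately. An error of size $n^{-O(1)}$ destroys all but $O(\log n)$ of the $L\log n$ bits in a weight. We make these errors reproducible and then cancel them in advance by a fixed point argument.
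- For inhomogeneous functions and low-dimensional inputs, the network must also store the positions of the relevant coefficients, and it cannot afford $\log n$ bits for each. We use a compressed array that can be searched in bounded depth.

Several ingredients are borrowed. The oracle inequality uses the code-length argument of Barron (1991). Coding digits by the orbit of an interval map appears in Yarotsky and Zhevnerchuk (2020). Sparse multiscale coefficients were encoded in ReLU networks by Siegel (2023) and Yang (2025). Gap encoding and its comparison with trees are standard for data structures (Gupta, Hon, Shah and Vitter, 2007). Programs were compiled into networks to obtain statistical bounds by Chatterjee and Sudijono (2024).

### 1.4 Outline

Section 2 defines the estimator, Section 3 states the results, and Section 4 concludes. Appendix A contains the statistical proofs and Appendix B the approximation theory.

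## 2 Learning sparse deep neural networks with the clipped $L_1$ penalty

Fix $F>0$ and let $\mathcal F_n=\mathcal F_\rho(L_n,N_n,B_n,F)$. Given i.i.d. data $(X_i,Y_i)_{i\le n}$ and a loss $\ell$, the estimator of Ohn and Kim (2022) is a measurable minimizer
$$
\hat f_n\in\operatorname*{argmin}_{f\in\mathcal F_n}\{P_n\ell(Y,f(X))+J_n(f)\},\qquad J_n(f)=\lambda_n\|\theta(f)\|_{\rm clip},\qquad \|\theta\|_{\rm clip}=\sum_j\Big(\frac{|\theta_j|}{\tau_n}\wedge1\Big).
$$
We assume throughout that, for a fixed $\nu\ge1$,
$$
L_n\to\infty,\qquad L_n=n^{o(1)},\qquad n\le N_n,B_n\le n^\nu,\qquad 0<\tau_n\le h_n:=n^{-4(\nu+1)L_n}.\tag{1}
$$
For $L_n\asymp\log n$, the last condition is their requirement that $-\log\tau_n$ exceed a large multiple of $\log^2n$. We measure the penalty level by
$$
\omega_n=\frac{n\lambda_n}{L_n\log n}.
$$

## 3 Main results

### 3.1 Nonparametric regression

Let $\ell$ be the square loss, let $X\sim P_X$ on $[0,1]^d$, and suppose that
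$$
Y=f^\star(X)+\epsilon,\qquad \|f^\star\|_\infty\le F,\qquad E(\epsilon\mid X)=0,\qquad E(e^{|\epsilon|/\sigma}\mid X)\le2.
$$
We bound the following quantity, which dominates the risk:
$$
\mathcal R_n=E\Big[\|\hat f_n-f^\star\|_{2,P_X}^2+\tfrac12J_n(\hat f_n)\Big].
$$

**Theorem 1.** *There is a constant $A=A(\sigma,F,\nu)\ge1$ such that, for $\eta\in(0,1]$ and $\omega_n\ge A/\eta$,*
$$
\mathcal R_n\le(1+\eta)\inf_{f\in\mathcal F_n}\big\{\|f-f^\star\|^2_{2,P_X}+J_n(f)\big\}+\frac{AL_n\log n}{\eta n}.
$$

This theorem uses only the Lipschitz property of $\rho$ and the upper bounds in (1). The main work is to evaluate the infimum. For this we use a model of computation that does not involve $\rho$.

**Definition.** A *circuit* is a directed acyclic graph whose nodes are real inputs or gates. A gate computes an affine function of its predecessors, a ReLU $z_+$, a product $z_1z_2$, or a *table*
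$$
z\mapsto\sum_{i=0}^{m-1}T_i\,(1-4|z-i|)_+,\qquad T\in\{0,1\}^m.
$$
The *size* $\mathsf s(g)$ of a circuit $g$ is its number of nodes and edges. Its *memory* $\mathsf m(g)$ is the sum of the lengths $m$ over all its table gates. The class $\mathcal C_n(a)$ consists of the circuits with $d$ inputs, one output and depth at most $a$, whose size, memory and absolute coefficients are at most $n^a$.

**Theorem 2.** *Fix $a,\gamma>0$. If $\omega_n\ge A$, then*
$$
\mathcal R_n\le\inf_{g\in\mathcal C_n(a)}\Big\{4\|g-f^\star\|^2_{2,P_X}+C\omega_n\frac{\mathsf m(g)+n^\gamma\,\mathsf s(g)}{n}\Big\}.
$$

The constant $C$ depends on $a$ and $\gamma$, but the estimator does not. We apply the theorem to the following classes, each intersected with $\{\|f^\star\|_\infty\le F\}$.

**Hölder functions.** Let $k=\lceil\alpha\rceil-1$. The ball $\mathcal H^{\alpha,R}$ consists of the functions whose derivatives of order at most $k$ are bounded by $R$, and whose derivatives of order $k$ are $(\alpha-k)$-Hölder with constant $R$. We suppose that $P_X$ is carried by an unknown set $\mathcal M$ which, for every $\xi\in(0,1]$, can be covered by $R'\xi^{-d_*}$ cubes of side $\xi$. Here $0<d_*\le d$, and every $P_X$ qualifies with $d_*=d$ and $R'=2^d$. The logarithmic entropy obstruction of Nagler and Langer (2026) concerns sets without such a uniform bound across scales.

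**Composition structured functions.** These are the functions $g_Q\circ\cdots\circ g_1$, where $g_j:[0,1]^{d_j}\to[0,1]^{d_{j+1}}$ for $j<Q$, $g_Q$ is real-valued and $d_1=d$. Each component of $g_j$ depends on $t_j$ coordinates and belongs to $\mathcal H^{\alpha_j,R}$. Other bounded intermediate ranges reduce to this case by rescaling. Put $\alpha_j^*=\alpha_j\prod_{h>j}(\alpha_h\wedge1)$. The distribution $P_X$ is arbitrary.

**Piecewise smooth functions.** For $d\ge2$ and fixed $M,M'$, these are the functions
$$
\sum_{m\le M}g_m(x)\prod_{k\le M'}\mathbf 1\{x_{j_{mk}}\ge h_{mk}(x_{-j_{mk}})\},\qquad g_m\in\mathcal H^{\alpha,R},\quad h_{mk}\in\mathcal H^{\beta,R}.
$$
Here and for the next two classes, $P_X$ has a Lebesgue density bounded by $R'$.

**Besov and mixed smooth Besov functions.** Let $0<p,q\le\infty$. We consider the restrictions to the cube of two balls of radius $R$. The first is in $B^\alpha_{p,q}(\mathbb R^d)$, with $\alpha>d(1/p-1/2)_+$. The second is in the space $S^\alpha_{p,q}B(\mathbb R^d)$ of dominating mixed smoothness, with $\alpha>(1/(p\wedge q)-1/2)_+$. Their wavelet norms are recalled in Appendix B.4.

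**Theorem 3.** *If $A\le\omega_n=n^{o(1)}$, then $\sup\mathcal R_n\lesssim\mathfrak r(n/\omega_n)$ over each class in the table below. In particular, the single choice $\lambda_n=AL_n\log n/n$ gives*
$$
\sup E\|\hat f_n-f^\star\|^2_{2,P_X}\lesssim\mathfrak r(n)
$$
*for all these classes and all admissible values of their parameters.*

| Class | $\mathfrak r(n)$ |
|---|---|
| Hölder | $n^{-2\alpha/(2\alpha+d_*)}$ |
| Composition structured | $\max_j n^{-2\alpha_j^*/(2\alpha_j^*+t_j)}$ |
| Piecewise smooth | $n^{-2\alpha/(2\alpha+d)}\vee n^{-\beta/(\beta+d-1)}$ |
| Besov | $n^{-2\alpha/(2\alpha+d)}$ |
| Mixed smooth Besov | $n^{-2\alpha/(2\alpha+1)}(\log n)^{(d-1)(2\alpha+1-2/q)/(2\alpha+1)}$ |

For Gaussian errors and sufficiently large radii, these are the minimax rates. The lower bound for the first row, with integer $d_*$, is due to Stone (1982). The second is Theorem 3 of Schmidt-Hieber (2020), under his condition $t_j\le\min_{i<j}d_i$. The third is due to Imaizumi and Fukumizu (2019). The standard argument for the last two is recalled in Appendix A.3, so the logarithm in the last row belongs to the minimax rate.

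### 3.2 Classification with strictly convex losses

Let $Y\in\{-1,1\}$ and use a margin loss $\ell(yf(x))$, where $\ell''$ is continuous and positive. The logistic and exponential losses are examples. Suppose that $z\mapsto E[\ell(Yz)\mid X=x]$ has a minimizer $f^\star(x)$ with $\|f^\star\|_\infty\le F$. The excess risk is $\mathcal E(f)=E\ell(Yf(X))-E\ell(Yf^\star(X))$.

**Theorem 4.** *Put $\mathcal R_n=E[\mathcal E(\hat f_n)+J_n(\hat f_n)/2]$. With $A=A(\ell,F,\nu)$, Theorem 1 holds with $\mathcal E(f)$ in place of $\|f-f^\star\|_{2,P_X}^2$. Theorem 2 holds with $C$ in place of $4$, and the bounds of Theorem 3 hold for the excess risk.*

### 3.3 Sharpness of the penalty level

**Theorem 5.** *Consider regression with uniform $P_X$ and standard normal errors independent of $X$. Let $0<R\le F$ and $\lambda_n=n^{-1+o(1)}$.*

*(i) If $\omega_n\ge A$, then*
$$
\sup_{f^\star\in\mathcal H^{\alpha,R}}E\|\hat f_n-f^\star\|_{2,P_X}^2\asymp(\omega_n/n)^{2\alpha/(2\alpha+d)}.
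$$

*(ii) There are $c_0,C_0>0$ such that, if $\omega_n\le c_0$ and $f^\star=0$, then $E\|\hat f_n\|^2_{2,P_X}\ge\omega_n^{C_0}$.*

Thus a small constant $\omega_n$ makes the estimator inconsistent, a large constant makes it minimax optimal, and an unbounded $\omega_n$ loses the rate. This parallels the minimal penalties of Birgé and Massart (2007) in Gaussian model selection.

## 4 Conclusion

At the level $L_n\log n/n$, the clipped $L_1$ penalty charges a parameter for as many bits as the network can read from it. This match gives exact adaptive rates for both types of activation functions.

The results have some limits. They concern global minimizers, and the constant $A$ depends on bounds for the noise and the signal. The approximating networks use weights of high precision. We also require $B_n\ge n$, whereas Ohn and Kim allow bounded weights in some of their piecewise linear examples. It remains open whether gradient methods can attain these rates.

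## Appendix A. Proofs

We use two results that are proved in Appendix B. Let $[g]_F$ denote $g$ clipped to $[-F,F]$.

**Proposition 6.** *Fix $a,\gamma>0$. For every $g\in\mathcal C_n(a)$ there is a DNN $f$ of depth at most $L_n$ with $\|\theta(f)\|_\infty\le n$, $\|f\|_\infty\le F$ and $\|f-[g]_F\|_\infty\le Cn^{-1/2}$. Its total number of neurons and nonzero parameters is at most*
$$
C\Big(\frac{\mathsf m(g)}{L_n\log n}+n^\gamma\,\mathsf s(g)\Big).
$$

**Proposition 7.** *Fix $\gamma>0$ and a class from Theorem 3. There is a constant $a$ such that, for every $\bar n\in[\sqrt n,n]$ and every admissible $(f^\star,P_X)$, some $g\in\mathcal C_n(a)$ satisfies*
$$
\|g-f^\star\|^2_{2,P_X}\lesssim\mathfrak r(\bar n),\qquad \mathsf m(g)\lesssim\bar n\,\mathfrak r(\bar n)+n^\gamma,\qquad\mathsf s(g)\lesssim n^\gamma.
$$

### A.1 Covering numbers of the DNN classes

The following is a version of the covering bound of Ohn and Kim (2022).

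**Lemma 8.** *To each $f\in\mathcal F_n$ one can assign $\bar f$ with $\|\bar f\|_\infty\le F$ and $\|f-\bar f\|_\infty\le1/n$, so that the sets $\mathcal G_S=\{\bar f:\|\theta(f)\|_{\rm clip}\le S\}$ satisfy*
$$
\log|\mathcal G_S|\le C_\nu(S+1)L_n\log n\qquad(S\ge0).
$$

*Proof.* Round each parameter toward zero to a multiple of $h_n$, and clip the resulting function to $[-F,F]$. Put $\Gamma=(1+\operatorname{Lip}\rho+|\rho(0)|)(n^\nu+1)n^\nu$, so that $\Gamma\le n^{2\nu+1}$. In both networks, the outputs of layer $l$ are bounded by $\Gamma^l$. Their maximal difference satisfies $e_l\le\Gamma e_{l-1}+\Gamma^lh_n$. The final error is therefore at most $(L_n+1)\Gamma^{L_n+1}h_n\le1/n$.

Since $\tau_n\le h_n$, at most $\|\theta(f)\|_{\rm clip}$ parameters survive the rounding. Pad all hidden layers to the same width with zero parameters. Each surviving parameter then has $n^{O(1)}$ possible positions and at most $2B_n/h_n$ possible values, and there are at most $L_n+1$ depths. ∎

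### A.2 Proofs of Theorems 1 and 2

*Proof of Theorem 1.* Let $\Delta_f=(Y-f(X))^2-(Y-f^\star(X))^2$ and $\mathcal E(f)=E\Delta_f=\|f-f^\star\|_{2,P_X}^2$. We have $\Delta_f=(f-f^\star)(f-f^\star-2\epsilon)$ and $E(|\epsilon|^k\mid X)\le2k!\sigma^k$. Hence there is $b=b(\sigma,F)$ such that, for $f,f'$ bounded by $F$,
$$
E|\Delta_f|^k\le k!\,b^{k-1}\mathcal E(f)\quad(k\ge2),\qquad|\Delta_f-\Delta_{f'}|\le W\|f-f'\|_\infty,\qquad EW\le b,\tag{2}
$$
where $W=4F+2|\epsilon|$. The rest of the proof uses only (2).

Put $\eta'=\eta/(1+\eta)$ and $u=\eta'/(2b)$. Expanding the exponential gives
$$
Ee^{-u\Delta_f}\le1-u\mathcal E(f)+\frac{u^2b}{1-ub}\mathcal E(f)\le e^{-u(1-\eta')\mathcal E(f)}.
$$
By Lemma 8, the variable
$$
Z=\sup_{S\in\mathbb N_0}\max_{g\in\mathcal G_S}\Big[nu\{(1-\eta')\mathcal E(g)-P_n\Delta_g\}-2C_\nu(S+1)L_n\log n\Big]
$$
satisfies $Ee^Z\le\sum_Se^{-C_\nu(S+1)L_n\log n}\le1$. Thus $EZ\le0$. Take $g$ to be the rounded version of $\hat f_n$ and $S=\lceil\|\theta(\hat f_n)\|_{\rm clip}\rceil$. Then
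$$
(1-\eta')E\mathcal E(\hat f_n)\le EP_n\Delta_{\hat f_n}+\frac{8bC_\nu L_n\log n}{\eta n}\big(E\|\theta(\hat f_n)\|_{\rm clip}+2\big)+\frac{2b}n.
$$
If $A\ge16bC_\nu$, the coefficient of the clipped norm is at most $\lambda_n/2$. Add $EJ_n(\hat f_n)/2$ to both sides. By the definition of $\hat f_n$,
$$
E[P_n\Delta_{\hat f_n}+J_n(\hat f_n)]\le\mathcal E(f)+J_n(f)\qquad(f\in\mathcal F_n).
$$
Multiplying by $1/(1-\eta')=1+\eta$ and enlarging $A$ completes the proof. ∎

*Proof of Theorem 2.* Apply Proposition 6 with $\gamma/2$, and let $S$ be the resulting bound on the number of neurons and nonzero parameters. Since $L_n\log n\le n^{\gamma/2}$, we have $\lambda_nS\lesssim\omega_n(\mathsf m(g)+n^\gamma\mathsf s(g))/n$.

If $S\le n$, the network $f$ lies in $\mathcal F_n$. It satisfies $J_n(f)\le\lambda_nS$ and $\|f-f^\star\|_{2,P_X}^2\le2\|g-f^\star\|_{2,P_X}^2+C/n$. Theorem 1 with $\eta=1$ gives the claim. If $S>n$, then $\lambda_nS\ge1$, and the claim follows by taking $f=0$ in Theorem 1. ∎

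### A.3 Proofs of Theorems 3 and 4

*Proof of Theorem 3.* Insert the circuit of Proposition 7, with $\bar n=n/\omega_n$, into Theorem 2. This gives $\mathcal R_n\lesssim\mathfrak r(\bar n)+n^{2\gamma}/\bar n$. For each class, $\bar n\,\mathfrak r(\bar n)$ grows at least as fast as a positive power of $n$. The second term is therefore negligible for small $\gamma$. ∎

For the two Besov lower bounds, use the notation of Appendix B.4. Let $l$ be the largest level with $a_l\ge Cn^{-1/2}$. Give coefficients $\pm n^{-1/2}$ to the wavelets of level $l$ supported in the cube, whose number is of order $D_l$. For large $C$, all resulting functions lie in the ball, and their supremum norms tend to zero. One sign change has Kullback–Leibler divergence $O(1)$. Assouad's lemma gives the lower bound $cD_l/n\asymp\mathfrak r(n)$.

*Proof of Theorem 4.* On $[-F,F]$, the function $\ell''$ is bounded above and away from zero. Taylor expansion of the conditional risk at $f^\star(x)$ gives $\mathcal E(f)\asymp\|f-f^\star\|^2_{2,P_X}$ whenever $\|f\|_\infty\le F$. Since $\ell$ is Lipschitz on $[-F,F]$, the loss differences satisfy (2) with a constant $W$. The three preceding proofs now apply. ∎

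### A.4 Proof of Theorem 5

(i) Let $\varepsilon=(\omega_n/n)^{\alpha/(2\alpha+d)}$. Theorem 3 gives the upper bound, and also $EJ_n(\hat f_n)\lesssim\varepsilon^2$. Hence there is $S\asymp\varepsilon^2/\lambda_n$ such that, for every $f^\star\in\mathcal H^{\alpha,R}$, the estimator is within $1/n$ of $\mathcal G_S$ with probability at least $1/2$. Lemma 8 gives $\log|\mathcal G_S|\lesssim\varepsilon^{-d/\alpha}$.

For small $\xi$, the Hölder ball contains $\exp(c\xi^{-d/\alpha})$ functions at mutual $L_2$ distances at least $\xi$ (Kolmogorov and Tikhomirov, 1959). For $\xi=c'\varepsilon$ with small $c'$, this number exceeds $|\mathcal G_S|$. One of these functions is then at distance at least $\xi/2$ from all of $\mathcal G_S$. The risk at that function is at least $(\xi/2-1/n)^2/2\gtrsim\varepsilon^2$.

(ii) Write $\omega=\omega_n\le1/2$, $D=\lceil n/\omega\rceil$ and $\bar Y_i=[Y_i]_F$. Call $i$ isolated if the first coordinates satisfy $|X_{i1}-X_{i'1}|>2/D$ for all $i'\ne i$. An index fails to be isolated with probability at most $4\omega$.

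For isolated $i$ and $k\in\{\lfloor DX_{i1}\rfloor,\lfloor DX_{i1}\rfloor+1\}$, let $c_k$ be $\bar Y_i/\omega$ rounded toward zero. These pairs of indices are disjoint. Set the other $c_k$ to zero and define
$$
g(x)=\omega\sum_kc_k(1-|Dx_1-k|)_+.
$$
Then $|g|\le F$, and $|g(X_i)-\bar Y_i|\le\omega$ for isolated $i$. By Lemmas 11 and 12 and inequality (6) below, $g$ is a circuit of size $O(n^{1/4})$ and memory $O(n\log(1/\omega))$, uniformly in the sample. Proposition 6, with $\gamma=1/4$, gives a network $f$ with $o(n)$ neurons. Thus $f\in\mathcal F_n$, and $J_n(f)\lesssim\omega\log(1/\omega)$.

For $|z|\le F$ we have
$$
(\bar Y-z)^2\le(Y-z)^2-(Y-\bar Y)^2\le2(|Y|+F)|\bar Y-z|.
$$
Comparing the objectives of $\hat f_n$ and $f$, and using $n^{-1/2}\le\omega$, therefore gives
$$
E\big[P_n(\bar Y-\hat f_n)^2+J_n(\hat f_n)\big]\lesssim\omega\log(1/\omega).
$$
Let $v=E\bar Y^2>0$ and take $c_0$ small. By Markov's inequality and the law of large numbers, the following both hold with probability at least $2/3$:
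$$
P_n\hat f_n^2\ge v/2,\qquad\|\theta(\hat f_n)\|_{\rm clip}\le S:=\frac{Cn\log(1/\omega)}{L_n\log n}.
$$

Lemma 8 gives $|\mathcal G_S|\le\omega^{-C_1n}$. For each $g'\in\mathcal G_S$ with $\|g'\|_{2,P_X}^2\le\omega^{C_2}$, Chernoff's bound gives
$$
P(P_ng'^2\ge v/4)\le(4e\omega^{C_2}/v)^{nv/(4F^2)}\le\omega^{(C_1+1)n},
$$
provided that the constant $C_2$ is large. By a union bound, $\|\hat f_n\|^2_{2,P_X}\ge\omega^{C_2}-2F/n$ with probability at least $1/2$. Since $\omega=n^{-o(1)}$, the claim holds with $C_0=C_2+2$. ∎

## Appendix B. Function approximation by a DNN with general activation functions

Fix $\gamma\in(0,1/10]$ and put $K=2^{\lceil\gamma\log_2n\rceil}$. A quantity is *polynomial* if it is bounded by a fixed power of $n$. We write $K^*$ for a quantity that is $O(K^c)$ with an **absolute** exponent $c$. All other constants may depend on $\gamma$. Note that $L_n$ and every fixed power of $\log n$ are $O(K)$. Since $\gamma$ is arbitrary, it suffices to prove Propositions 6 and 7 with $K^*$ in place of $n^\gamma$.

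All circuits below have depth $O(1)$ and polynomial size and coefficients. Their values and Lipschitz constants are therefore polynomial on any polynomial range of inputs. Computing a map means computing it exactly on any prescribed polynomial range.

### B.1 Elementary circuits

Clipping takes two ReLU gates. On integers, $\mathbf 1(z\ge0)=(z+1)_+-z_+$ and $\mathbf 1(z=0)=(1-|z|)_+$.

*Rounding.* The sawtooth $\Lambda(x)=\operatorname{dist}(Kx,2\mathbb Z)$ has $K$ linear pieces on $[0,1]$, and $\Lambda^{\circ t}(x)=\operatorname{dist}(K^tx,2\mathbb Z)$. Thus $\langle z\rangle=\frac12\Lambda^{\circ t}(2|z|/K^t)$ is computed with size $O(K)$. So is
$$
\operatorname{rd}(z)=z+\tfrac14-\langle z+\tfrac14\rangle,
$$
which is the nearest integer to $z$ whenever $\langle z\rangle\le1/4$.

*Search.* Let $\Psi$ be nondecreasing and integer-valued on $\{0,\dots,K^t-1\}$, with $t=O(1)$, and let $z\ge\Psi(0)$ be an integer. Start at $y=0$ and, for $j=t-1,\dots,0$, replace $y$ by
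$$
y+K^j\sum_{h=1}^{K-1}\mathbf 1\{\Psi(y+hK^j)\le z\}.
$$
This computes $\max\{y:\Psi(y)\le z\}$ with $O(K)$ copies of a circuit for $\Psi$. Linear $\Psi$ gives integer division. Hence remainders and all binary digits of an integer are computed with size $K^*$.

### B.2 Approximation of circuits

**Normalization.** Put
$$
\varrho(z)=\frac{\rho(t+z)-\rho(t)}{\rho'(t)},\qquad\varrho_e(z)=\varrho(z)+\varrho(-z),\qquad\pi(z)=1-\frac{\varrho_e(u_0z)}{\varrho_e(u_0)},
$$
with $t$ and $u_0>0$ chosen as follows.

- If $\rho$ is locally quadratic, take $t$ from the definition and $u_0$ small. Then $\pi(z)=1-z^2(1+O(u_0))$ for $|z|\le5/4$.
- If $\rho$ is piecewise linear, take $t$ in a piece with nonzero slope, at a small distance $u_0/2$ from a break point. Then $\pi(z)=1-(2|z|-1)_+$ for $|z|\le5/4$.

In both cases $\varrho(z)=z+O(z^2)$, and $\pi$ maps $[-5/4,5/4]$ into $[-1,1]$. Also $|\pi(z)-1|\le Cz^2$ and $|\pi(z)|\le C|z-1|$, so
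$$
|\pi(\pi(z))-e|\le C|z-e|^2\qquad(e\in\{0,1\}).\tag{3}
$$

A *block* is a composition of layers $z\mapsto\varrho(Wz+w)$ in which every row of $(W,w)$ has $\ell_1$ norm $O(\sqrt n)$. Its *cost* is its number of neurons and nonzero parameters. A block followed by an affine output of the same kind is a DNN with activation $\rho$. That DNN has parameters $O(\sqrt n)$ and a cost of the same order.

We represent a number $z$ by the signal $\delta z$, where $\delta=n^{-b}$. The *rescaled map* of a block $G$ is $z\mapsto G(\delta z)/\delta$. We call a map $\Phi$ *emulable with cost $S$ and depth $L$* if the following holds for every fixed $a$ and every sufficiently large fixed $b$: some block of cost $O(S)$ and depth $O(L)$ has a rescaled map within $n^{-a}$ of $\Phi$ on $\{\|z\|_\infty\le n^a\}$. The implied constants may depend on $a$ and $b$.

The expansion $\varrho(z)=z+O(z^2)$ gives three rules.

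- *Transport.* A chain of at most $n$ neurons $u\mapsto\varrho(u)$ changes a polynomial represented value $z$ by $O(n\delta z^2)$.
- *Amplification.* Let $M\ge1$ be polynomial, and choose $k=O(1)$ with $M^{1/k}\le\sqrt n$. A chain of $k$ neurons $u\mapsto\varrho(M^{1/k}u)$ maps $u$ to $Mu(1+O(|Mu|))$ when $|Mu|\le1$.
- *Unscaling.* Let $|z|\le\sqrt n$. Amplify $\delta z$ by $n^{-1/2}/\delta$ and use an outgoing weight $\sqrt n$. The next layer then receives $z+O(z^2n^{-1/2})$.

They imply a *composition rule*. If all gates of a circuit are emulable with depth $L\le L_n$, then so is the circuit. Its cost is the sum of the gate costs plus $O(L)$ per node. Indeed, one transport chain per node synchronizes the blocks. The circuit has bounded depth and polynomial Lipschitz constants, so a sufficiently high polynomial accuracy at each gate gives any prescribed polynomial accuracy at the output.

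**Lemma 9.** *An affine gate with $k$ inputs is emulable with cost $k+1$ and depth $1$, by a block that depends continuously on the coefficients. ReLU and product gates are emulable with cost $K^*$ and depth $1$.*

*Proof.* For an affine gate, let $M\ge1$ be a polynomial bound on the $\ell_1$ norm of its coefficients. Compute $\varrho(M^{-1}\delta(w_0+\sum_iw_iz_i))$ and amplify by $M$.

*Piecewise linear $\rho$.* At a break point $z_0$ of $\varrho$ and for small $u$,
$$
\varrho(z_0+u)=\varrho(z_0)+c_1\varrho(u)+c_2u_+,\qquad c_2\ne0.
$$
This emulates the ReLU exactly.

For products we use the sawtooth construction of Yarotsky (2017) in base $K$; see also Petersen and Voigtlaender (2018). Let $s(x)=x(1-x)$, and let $I$ be its linear interpolant on $[0,1]$ with mesh $1/K$. Then $s=I+K^{-2}s\circ\Lambda$. Hence $\sum_{j<k}K^{-2j}I\circ\Lambda^{\circ j}$ is within $K^{-2k}$ of $s$. Rescaling and polarization approximate products to any polynomial accuracy with $O(K)$ affine and ReLU gates.

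*Locally quadratic $\rho$.* We have
$$
\frac{\varrho_e(u+v)-\varrho_e(u-v)}{4\varrho''(0)}=uv+O\big((|u|+|v|)^3\big).
$$
Taking $u=\delta z_1$, $v=\delta z_2$ and amplifying by $1/\delta$ emulates a product.

For the ReLU, we first build a sigmoidal function from $\varrho$. Let
$$
\zeta(y)=\frac{\varrho(y+u_0)-2\varrho(y)+\varrho(y-u_0)}{\varrho_e(u_0)},\qquad\bar\zeta(y)=\frac12\int_{-1}^1\zeta(vy)\,dv.
$$
The function $\varrho(y+u_0)-\varrho(y)$ is bounded. Hence $\zeta$ is bounded and has a bounded primitive. It follows that $\bar\zeta$ is even and Lipschitz, with $\bar\zeta(0)=1$ and $|\bar\zeta(y)|\le C/(1+|y|)$. Put
$$
\Gamma(y)=\frac{\int_0^1\bar\zeta(uy)^2du}{\int_0^\infty\bar\zeta^2},\qquad\Sigma(y)=y\Gamma(y)=\frac{\int_0^y\bar\zeta^2}{\int_0^\infty\bar\zeta^2}.
$$
Then $\Sigma$ is odd. For $y>0$, it satisfies $c_1(y\wedge1)\le\Sigma(y)\le1$ and $1-\Sigma(y)\le C/y$.

For $|y|\le2K$, Riemann sums with $K^3$ nodes in each of $u$ and $v$ approximate $\Gamma(y)$ within $O(K^{-2})$. Each required value of $\zeta$ is obtained by unscaling, applying three neurons, and returning to scale $\delta$ with one more neuron. Its error is $O(K^2n^{-1/2})=O(K^{-2})$. The remaining sums and products, including the final multiplication by $y$, can be done to any polynomial accuracy. So, for any fixed $a'\ge1$, there is a block of cost $K^*$ whose rescaled map $H$ satisfies
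$$
|H(z)-\Sigma(Kz)|\le C|z|/K+n^{-a'}\qquad(|z|\le2).
$$

The map $H$ sends $[-2,2]$ into itself, and $H(z)\ge(c_1/2)(Kz\wedge1)$ for $n^{-a'}\le z\le2$. The symmetric bound holds for negative $z$. Thus $O(1)$ iterations give $\operatorname{sign}(z)+O(1/K)$ when $n^{-a'}\le|z|\le1$.

The polynomial $(3z-z^3)/2$ maps $[-2,2]$ into $[-1,1]$, and its iterates converge quadratically near $\pm1$. After $O(1)$ emulated iterations of it, we have a map $\tilde s$ with $|\tilde s|\le2$ on $[-1,1]$ and
$$
|\tilde s(z)-\operatorname{sign}(z)|\le n^{-a'}\qquad(n^{-a'}\le|z|\le1).
$$
Then $z(1+\tilde s(n^{-a}z))/2$ is within $O(n^{a-a'})$ of $z_+$ for $|z|\le n^a$. As $a'$ is arbitrary, the ReLU is emulable. ∎

The next lemma is the key step. It shows that each weight can hold a number of readable bits of order $L\log n$.

**Lemma 10.** *For $1\le L\le L_n$, a table gate of polynomial length $m$ is emulable with cost $m/(L\log n)+K^*$ and depth $L$. The constants do not depend on $L$ or on the table.*

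*Proof.* Put $w=\log_2K$ and $M=\lceil(m/(Lw))^{1/2}\rceil$. Pad the table with zeros to length $M^2Lw$. Write an address in mixed radix as $(i_1,i_2,i_3,i_4)$, with radices $M,M,L,w$. The $w$ bits with given $(i_1,i_2,i_3)$ form a digit $\mathsf d(i_1,i_2,i_3)\in\{0,\dots,K-1\}$. Call an input $z$ *valid* if it is within $1/4$ of an address in $\{0,\dots,m-1\}$.

*Step 1: the address.* By Appendix B.1, a circuit without tables and of size $O(M)+K^*$ computes $i_1$ and $i_2$ for valid $z$. It then forms the vectors
$$
e=((1-|i_1-h|)_+)_{0\le h<M},\qquad e'=((1-|i_2-h|)_+)_{0\le h<M}.
$$
Their entries always lie in $[0,1]$, and they are unit vectors for valid $z$. Emulate this circuit with accuracy $1/n$.

*Step 2: sharpening.* Unscale each of the $2M$ entries and apply $\pi^{\circ2k}$, where $k$ is chosen below. Each application of $\pi$ is exact and uses two neurons. Return to scale $\delta$ by a neuron $\varrho(\delta\,\cdot)$. The represented values lie in $[-2,2]$ for every input. For valid $z$, inequality (3) shows that the signals differ from the *ideal signals* $\varrho(\delta e),\varrho(\delta e')$ by
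$$
O\big(\delta n^{-2^k/3}\big).\tag{4}
$$
The ideal signals depend on $z$ only through $(i_1,i_2)$.

*Step 3: selection.* For $W\in[-2,2]^{M\times M}$, emulate with accuracy $1/2$ the circuit that computes
$$
\sum_he_h\Big(\sum_{h'}W_{hh'}e'_{h'}\Big)
$$
and clips it to $[-2,2]$. This circuit has $O(M)$ nodes and $O(M^2)$ edges, so the cost is $O(M^2)+MK^*$. Call the represented output $x_0$.

Let $\mathcal V(W)_{i_1i_2}$ be the value of $x_0$ at the ideal signals for $(i_1,i_2)$. By Lemma 9, $\mathcal V$ is continuous, and $\|\mathcal V(W)-W\|_\infty\le1$. For any $V\in[0,1]^{M\times M}$, the map $W\mapsto V+W-\mathcal V(W)$ therefore sends $[-2,2]^{M\times M}$ into itself. Brouwer's theorem gives a matrix $W$ with $\mathcal V(W)=V$ *exactly*.

*Step 4: decoding.* Emulate $x\mapsto12\langle Kx\rangle-1$ with accuracy $1$ on $[-6,6]$, and let $\Theta$ be the rescaled map of the block. It is continuous and maps $[-6,6]$ into itself. For $0\le h<K$, let $I_h=[h/K,(h+1/4)/K]\subset[0,1]$. The map $\Theta$ is at most $0$ at the left endpoint of $I_h$ and at least $1$ at the right endpoint. Hence $\Theta(I_h)\supset[0,1]$.

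Choosing preimages backward from $l=L-1$, we find $V_{i_1i_2}\in[0,1]$ with
$$
\Theta^{\circ l}(V_{i_1i_2})\in I_{\mathsf d(i_1,i_2,l)}\qquad(0\le l<L).
$$
Take the corresponding $W$ in Step 3. Append $L-1$ copies of the decoding block to obtain $x_l=\Theta^{\circ l}(x_0)$. These values lie in $[-6,6]$ for every input.

Steps 3 and 4 have at most $C_1L$ layers, and each layer is $n$-Lipschitz in the maximum norm. Choose $k=O(L)$ with $2^k/3\ge C_1L+2$. For valid $z$, (4) shows that each $x_l$ is within $1/(8K)$ of its ideal value. Therefore
$$
\operatorname{rd}(Kx_l-1/8)=\mathsf d(i_1,i_2,l).\tag{5}
$$

*Step 5: output.* Transport $z,x_0,\dots,x_{L-1}$ to a common layer. Consider the circuit that computes $i_3$ and $i_4$ from $z$, selects $x_{i_3}$, applies (5), extracts bit $i_4$, and multiplies by
$$
\mu(z)=\sum_{i<m}(1-4|z-i|)_+=(1-4\langle z'\rangle)_+.
$$
Here $z'$ is $z$ clipped to $[-1/2,m-1/2]$. This circuit has size $K^*$ and no tables. It returns the value of the table gate for valid $z$. It also does so for invalid $z$, because then $\mu(z)=0$. Emulate it. Its Lipschitz constant is polynomial, so the transport errors are negligible for large $b$.

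The total depth is $O(L)$. The total cost is $O(M^2)+MK^*$, which is at most $O(M^2)+K^*=O(m/(L\log n))+K^*$. ∎

*Proof of Proposition 6.* By Lemmas 9 and 10 and the composition rule, $[g]_F$ is emulable with depth $L$ and cost $\mathsf m(g)/(L\log n)+K^*\mathsf s(g)$. Prepend the layer $x\mapsto\varrho(\delta x)$ and unscale the output. The resulting DNN is within $O(n^{-1/2})$ of $[g]_F$. Multiplying its output by $1-Cn^{-1/2}$ makes it bounded by $F$. Its parameters are $O(\sqrt n)$, and its depth is at most $C_2L$ with $C_2$ independent of $L$. Take $L=\lfloor L_n/C_2\rfloor$. ∎

### B.3 Circuits for sparse expansions

Let $c:\{1,\dots,U\}\to\mathbb Z$ have support $i_1<\dots<i_k$, and put $i_0=0$. Define
$$
\mathsf H(c)=\sum_{j=1}^k\log_2\big(2(i_j-i_{j-1})|c(i_j)|\big).
$$
For any $u>0$, Jensen's inequality gives
$$
\mathsf H(c)\le k\log_2\frac{2U}k+\frac ku\log_2\frac{\sum_i|c(i)|^u}k.\tag{6}
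$$

**Lemma 11.** *If $U$ and $\|c\|_\infty$ are polynomial, then $i\mapsto c(i)$ is computed on integers with size $K^*$ and memory $O(\mathsf H(c))+K^*$.*

*Proof.* Describe the $j$th nonzero entry by the record
$$
\big(i_j-i_{j-1},\ 1+c(i_j)_+,\ 1+(-c(i_j))_+\big).
$$
Write these integers in binary, least significant bit first. Each record has $O(\log n)$ bits, and their total length is $O(\mathsf H(c))$. Pack whole records greedily, in order, into pages of $K^2$ bits, padded with zeros. On a second track of $K^2$ bits, mark the first bit of each integer. There are $P\le1+O(\mathsf H(c)/K^2)$ pages, numbered from zero.

If page $y$ starts with record $j$, put $\Psi(y)=i_{j-1}$. For $y\ge P$, put $\Psi(y)=U$. The function $\Psi$ is computed by $O(\log n)$ tables of length $P$ and one comparison. The search of Appendix B.1 finds the last $y$ with $\Psi(y)\le i-1$, using memory $O(PK\log n)$. If $i$ is in the support, its record is on that page. Read the page and its marks with $2K^2$ tables of length $P$. The total memory is $O(PK^2)$.

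It remains to decode the page. Let $b_s$ be its bits and $m_s$ its marks. Position $s$ belongs to integer number $r_s=\sum_{s'\le s}m_{s'}$, where it has exponent $e_s=\sum_{s'<s}\mathbf 1(r_{s'}=r_s)$. The $r$th integer is thus
$$
v_r=\sum_s\ \sum_{0\le e\le C\log n}2^eb_s\,\mathbf 1(r_s=r)\,\mathbf 1(e_s=e),
$$
and $v_r=0$ if there is no such integer. Finally,
$$
c(i)=\sum_{j\le K^2}(v_{3j-1}-v_{3j})\,\mathbf 1\Big\{i=\Psi(y)+\sum_{j'\le j}v_{3j'-2}\Big\}.
$$
These formulas have bounded depth and size $K^*$. ∎

The lemma applies to arrays on boxes of $\mathbb Z^d$, extended by zero. We enumerate a box either lexicographically or in *Morton order*, which shifts the coordinates to start at zero and interleaves their binary digits. Both enumerations are computed with size $K^*$.

**Lemma 12.** *Suppose that circuits compute a real array $(c_k)_{k\in\mathbb Z^d}$ and a function $\varphi$ that vanishes outside $[-r,r]^d$, for a fixed integer $r\ge1$. Then $z\mapsto\sum_kc_k\varphi(z-k)$ is computed with $O(1)$ copies of these circuits and additional size $K^*$.*

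*Proof.* For $v\in\{0,\dots,8r-1\}^d$, put $y=(z-v)/(8r)$ and $k(z)=v+8r\operatorname{rd}(y)$, coordinatewise. We claim that the sum over $k\equiv v\pmod{8r}$ equals
$$
c_{k(z)}\,\varphi(z-k(z))\prod_{j=1}^d\big(1\wedge(2-8\langle y_j\rangle)_+\big).
$$
If some $\langle y_j\rangle\ge1/4$, both vanish. Otherwise the rounding is exact, only $k(z)$ can contribute, and the product equals one whenever $\varphi(z-k(z))\ne0$. Sum over $v$. ∎

**Lemma 13.** *A Lipschitz Daubechies scaling function $\phi$ and its wavelet $\psi$ are uniformly approximated, to any polynomial accuracy, by circuits of size $K^*$ that have no tables and have uniformly bounded supports.*

*Proof.* Let $\phi$ have support $[0,r]$, and put $\Phi(x)=(\phi(x+i))_{0\le i<r}$ for $x\in[0,1]$. Iterating the refinement equation $\log_2K$ times gives
$$
\Phi((h+x)/K)=A_h\Phi(x)\qquad(0\le h<K),
$$
where the matrices $A_h$ have polynomial entries. If $k/K^t=i+\sum_{j=1}^th_jK^{-j}$ lies in $[0,r)$, then $\phi(k/K^t)$ is entry $i$ of $A_{h_1}\cdots A_{h_t}\Phi(0)$. Each matrix is a linear function of the indicators $\mathbf 1(h_j=h)$. So, for fixed $t$, the array $k\mapsto\phi(k/K^t)$ is computed with size $K^*$.

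Lemma 12, applied to the hat function, now computes the linear interpolant of $\phi$. Its error is $O(K^{-t})$. Finally, $\psi$ is a finite combination of the functions $\phi(2\cdot-k)$. ∎

### B.4 Approximation of Besov and mixed smooth Besov functions

We now prove Proposition 7, one class at a time. Use an orthonormal Daubechies system of sufficiently high smoothness. A *family* consists of the functions
$$
2^{(j_1+\dots+j_d)/2}\varphi(2^{j_1}x_1-k_1,\dots,2^{j_d}x_d-k_d),\qquad k\in\mathbb Z^d,
$$
for a fixed $j\in\mathbb N_0^d$ and a fixed tensor product $\varphi$ of copies of $\phi$ and $\psi$.

- In the isotropic basis, level $l$ contains the $O(1)$ families with $j_1=\dots=j_d=l$. Put $d_0=d$.
- In the tensor product basis, used for mixed smoothness, level $l$ contains the families with $\sum_ij_i=l$. Their number is of order $(l+1)^{d-1}$. Put $d_0=1$.

The respective Besov quasi-norm is equivalent to
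$$
\Big(\sum_{l\ge0}\ \sum_{\mathcal I\text{ of level }l}\big(2^{l(\alpha+d_0/2-d_0/p)}\|c_{\mathcal I}\|_p\big)^q\Big)^{1/q},\tag{7}
$$
where $c_{\mathcal I}$ is the coefficient array of the family $\mathcal I$ (Triebel, 2006, Theorem 1.64; Vybíral, 2006, Theorem 2.12).

Keep only the wavelets whose supports meet the cube. A family of level $l$ then has of order $2^{ld_0}$ members. Let $D_l$ be the total number of wavelets at level $l$.

Lemmas 11–13 have the following consequence. Consider an expansion over $O(\log n)$ levels in which each family has coefficients $h_{\mathcal I}\bar c_{\mathcal I}$, where $h_{\mathcal I}$ is a polynomial scalar and $\bar c_{\mathcal I}$ is a polynomial integer array. It is approximated uniformly, to any polynomial accuracy, by a circuit with
$$
\mathsf s=K^*,\qquad\mathsf m=O\Big(\sum_{\mathcal I}\mathsf H(\bar c_{\mathcal I})\Big)+K^*.\tag{8}
$$

In the isotropic case, let $u=p\wedge2$ and $a_l=2^{-l(\alpha+d/2)}$. In the mixed case, let $u=p\wedge q\wedge2$ and $a_l=2^{-l(\alpha+1/2)}(l+1)^{-(d-1)/q}$. By (7) and the power mean inequality,
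$$
\sum_{\text{level }l}|c|^u\le CD_la_l^u.
$$
The assumption on $\alpha$ says that $u(\alpha+d_0/2)>d_0$.

Choose $l_*$ with $h:=a_{l_*}\asymp\bar n^{-1/2}$. Then $D_{l_*}\asymp\bar n\,\mathfrak r(\bar n)$. Round every coefficient toward zero to a multiple of $h$. Put $D_l'=CD_l(a_l/h)^u$ and $V_l=D_l\wedge D_l'$. Using $D_l$ for $l\le l_*$ and $D'_l$ for $l>l_*$, we get
$$
V_l\lesssim D_{l_*}2^{-c|l-l_*|}.
$$
We also have $|\log(D_l'/D_l)|\lesssim1+|l-l_*|$.

At most $V_l$ coefficients survive at level $l$, so only $O(\log n)$ levels remain. The squared rounding error at level $l$ is at most $\sum(c^2\wedge h^2)\le h^2V_l$. By orthonormality and the bound on the density, the total squared error is $O(h^2D_{l_*})=O(\mathfrak r(\bar n))$.

Use lexicographic order. The argument for (6), applied to all $k\le V_l$ surviving coefficients of level $l$ together, bounds their contribution to (8) by
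$$
k\log_2\frac{2D_l}k+\frac ku\log_2\frac{D_l'}k\lesssim V_l(1+|l-l_*|).
$$
Here we used $k\log(V_l/k)\le V_l$. The sum over $l$ is $O(D_{l_*})$, as required.

### B.5 Approximation of Hölder functions

Let $\varepsilon\le1$ with $1/\varepsilon$ polynomial. We show that a circuit of size $K^*$ and memory $O(\varepsilon^{-d_*/\alpha})+K^*$ approximates $f^\star$ within $O(\varepsilon)$ uniformly on $\mathcal M$. Proposition 7 then follows with $\varepsilon^2=\mathfrak r(\bar n)$.

Extend $f^\star$ to a Hölder function on $\mathbb R^d$ of comparable norm. Its isotropic coefficients at level $l$ are $O(2^{-l(\alpha+d/2)})$. Choose $l_*$ with $2^{-l_*\alpha}\asymp\varepsilon$. Keep the wavelets with $l\le l_*$ whose supports meet $\mathcal M$, and round their coefficients toward zero to multiples of $\varepsilon2^{l-l_*-ld/2}$. The supports at each level have bounded overlap, so the uniform error on $\mathcal M$ is $O(\varepsilon)$.

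A family of level $l$ now has $O(2^{ld_*})$ nonzero integers, each with $O(1+l_*-l)$ bits. Enumerate it in Morton order. A dyadic cube of indices with side $2^i$ is then an interval of length $2^{id}$. Hence the binary logarithm of a gap is at most $d$ times the number of scales $i\ge0$ at which its endpoints lie in different dyadic cubes.

At scale $i$, the number of such gaps is one less than the number of occupied cubes. By the covering assumption, this is $O(2^{(l-i)d_*})$, and it is zero beyond $i=l+O(1)$. The initial gap contributes $O(l+1)$. All gaps together therefore contribute $O(2^{ld_*})$. By (8), the memory is at most
$$
C\sum_{l\le l_*}2^{ld_*}(1+l_*-l)+K^*=O(\varepsilon^{-d_*/\alpha})+K^*.
$$

### B.6 Approximation of composition structured and piecewise smooth functions

Let $\varepsilon^2=\mathfrak r(\bar n)$. For a composition, use Appendix B.5 on the full cube to approximate each component of $g_j$ uniformly within $O(\varepsilon^{\alpha_j/\alpha_j^*})$. Clip the intermediate outputs to $[0,1]$ and compose the circuits. The map $g_Q\circ\dots\circ g_{j+1}$ is Hölder with exponent $\alpha_j^*/\alpha_j$, so a telescoping sum bounds the total error by $O(\varepsilon)$. The size is $K^*$, and the memory is
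$$
O\big(\max_j\varepsilon^{-t_j/\alpha_j^*}\big)+K^*=O(\bar n\,\mathfrak r(\bar n))+K^*.
$$

For a piecewise smooth function, approximate each $g_m$ within $O(\varepsilon)$ and each $h_{mk}$ within $O(\varepsilon^2)$. Replace $\mathbf 1(z\ge0)$ by $1\wedge(z/\varepsilon^2)_+$. Each indicator changes only on a set of Lebesgue measure $O(\varepsilon^2)$, so the squared $L_2(P_X)$ error is $O(\varepsilon^2)$. The size is $K^*$, and the memory is
$$
O\big(\varepsilon^{-d/\alpha}+\varepsilon^{-2(d-1)/\beta}\big)+K^*=O(\bar n\,\mathfrak r(\bar n))+K^*.
$$
This completes the proof of Proposition 7. ∎
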